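\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Om}{\Omega_n}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}

\title[Optimal constants in the fractional Riesz estimate]{Optimal Constants in the Endpoint Fractional Riesz Estimate on the Hamming Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p\le2$ and $q=p/(p-1)$, and let $\nabla$ and $\Delta$ be the discrete gradient and Laplacian on the Hamming cube. We show that the best dimension-free constant in the endpoint inequality
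\[
\|\nabla f\|_p\le C\,\|\Delta^{1/p}f\|_p
\]
is comparable to $\sqrt{q\log q}$. For derivatives of order $k\ge2$ the logarithm disappears, and the best constant is comparable to $q^{k/2}$. This settles a question left open by Jiao, Luo, Zanin and Zhou. We also prove a weak type estimate with an absolute constant for $1\le p\le 2$, and we extend the endpoint inequality to arbitrary finite graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The study of Riesz transforms on the Hamming cube goes back to Lust-Piquard \cite{LP}, whose dimension-free bounds later led to Naor's sharp metric $X_p$ inequality \cite{Naor}. This paper concerns the range $p<2$, where the cube behaves differently from Gaussian space.

Equip $\Om=\{-1,1\}^n$ with the uniform probability measure, and let $x^{(j)}$ be the point $x$ with its $j$-th sign reversed. For $f:\Om\to\mathbb C$, put
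\[
D_jf(x)=\frac{f(x)-f(x^{(j)})}{2},\qquad
\Delta=\sum_{j=1}^nD_j,\qquad
\nabla^kf=(D_{j_1}\cdots D_{j_k}f)_{1\le j_1,\ldots,j_k\le n}.
\]
We write $\nabla=\nabla^1$, and $\|\nabla^kf\|_p$ is the $L_p$ norm of the Euclidean length $|\nabla^kf|$.

For $2\le p<\infty$, Lust-Piquard proved that $\|\nabla f\|_p\lesssim_p\|\Delta^{1/2}f\|_p$; see \cite{DIPV} for the optimal dependence on $p$. For $1<p<2$ this is false, and by an argument of Naor and Schechtman the exponent $1/2$ has to be raised to at least $1/p$ \cite[Lemma~5.5]{BELP}. Exponents larger than $1/p$ were treated by Naor (unpublished), by Eskenazis and Ivanisvili \cite[Proposition~43]{EI}, and by Ivanisvili and Volberg \cite{IV}. The critical estimate
\begin{equation}\label{eq:XZ}
\|\nabla f\|_p\lesssim_p\|\Delta^{1/p}f\|_p,\qquad 1<p<2,
\end{equation}
was recently proved by Xu and Zhang \cite{XZ}, using semigroup BMO spaces. It was proved independently by Jiao, Luo, Zanin and Zhou \cite{JLZZ}, using product BMO.

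For $1<p\le2$ and $k\ge1$, let $q=p/(p-1)$, and let $C_k(p)$ be the least constant such that
\[
\|\nabla^kf\|_p\le C_k(p)\,\|\Delta^{k/p}f\|_p
\qquad\text{for all }n\ge1\text{ and all }f:\Om\to\mathbb C.
\]
Thus \eqref{eq:XZ} says that $C_1(p)$ is finite. The best quantitative bounds known to us are those of \cite[Theorems~1.2 and 1.3, Remark~1.4]{JLZZ}:
\begin{equation}\label{eq:gap}
q^{k/2}\lesssim_k C_k(p)\lesssim_k q^{2k}.
\end{equation}
The gap in \eqref{eq:gap} is explicitly left open there.

\medskip

We close this gap for every $k$. When $k=1$, neither side of \eqref{eq:gap} gives the correct order.

\begin{theorem}\label{thm:first}
For $1<p\le2$ we have $C_1(p)\approx\sqrt{q\log q}$. In other words,
\[
\|\nabla f\|_p\lesssim\Bigl(\frac1{p-1}\log\frac{e}{p-1}\Bigr)^{1/2}\|\Delta^{1/p}f\|_p
\]
for all $f:\Om\to\mathbb C$, and for each $p$ this is optimal up to an absolute constant.
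\end{theorem}

\begin{theorem}\label{thm:higher}
For $k\ge2$ and $1<p\le2$ we have $C_k(p)\approx_k q^{k/2}$.
\end{theorem}

Iterating Theorem~\ref{thm:first} would only give $(q\log q)^{k/2}$ in Theorem~\ref{thm:higher}.

At $p=1$ there is no dimension-free estimate of strong type; see Section~\ref{sec:lower}. In weak $L_p$, however, the constant stays bounded and the case $p=1$ is included.

\begin{theorem}\label{thm:weak}
For $1\le p\le2$ and $f:\Om\to\mathbb C$,
\[
\sup_{\lambda>0}\lambda\,\Prob(|\nabla f|>\lambda)^{1/p}\lesssim\|\Delta^{1/p}f\|_p.
\]
\end{theorem}

Finally, \eqref{eq:XZ} requires neither curvature nor a product structure. On a finite graph, with the uniform probability measure on its vertices, put
\begin{equation}\label{eq:graph}
\Delta f(x)=\frac12\sum_{y\sim x}(f(x)-f(y)),\qquad
|\nabla f|(x)=\frac12\Bigl(\sum_{y\sim x}|f(x)-f(y)|^2\Bigr)^{1/2}.
\end{equation}
On the cube these agree with the previous definitions.

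\begin{theorem}\label{thm:graph}
Let $1<p<2$. For every function $f$ on every finite graph,
\[
\|\nabla f\|_p\lesssim_p\|\Delta^{1/2}f\|_p+\|\Delta^{1/p}f\|_p.
\]
If the graph is connected and $\Delta$ has spectral gap at least $\gamma>0$, then
$\|\nabla f\|_p\lesssim_{p,\gamma}\|\Delta^{1/p}f\|_p$.
\end{theorem}

The constants here do not depend on the vertex degrees. We do not determine their optimal dependence on $p$, nor the dependence on $k$ in Theorem~\ref{thm:higher}.

The proofs use no BMO theory and do not rely on \eqref{eq:XZ}. For the upper bounds we follow the decay of $\E(e^{-t\Delta}g)^p$ for $g\ge0$. This idea comes from Stein's proof of the Littlewood--Paley inequality \cite{Stein}, and it was adapted to graphs by Dungey \cite{Dungey} and by Chen, Coulhon and Hua \cite{CCH}. A Littlewood--Paley--Stein inequality on the cube, due to Eskenazis and Naor, is announced in \cite{EI} as a way to reduce the logarithmic loss in $n$ that preceded \eqref{eq:XZ}. Our main step is to split the edges according to whether $e^{-t\Delta}g$ changes along them by a factor larger than $e^q$. The lower bound in Theorem~\ref{thm:first} comes from a product of Hamming codes of many different lengths.

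Theorems~\ref{thm:weak} and~\ref{thm:graph} use the truncation method for elliptic equations with $L_1$ data \cite{BBGGPV} and Hedberg's pointwise argument \cite{Hedberg}. The low frequencies in Theorem~\ref{thm:graph} are handled by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}. That method was put in abstract form in \cite{CJLL} and applied to normalized graph Laplacians in \cite{Wang}.

Section~\ref{sec:prelim} fixes notation and records some standard facts. Section~\ref{sec:heat} contains the gradient estimates for the heat semigroup. Theorems~\ref{thm:first} and~\ref{thm:higher} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:weak} and~\ref{thm:graph} in Section~\ref{sec:graph}. We write $A\lesssim B$ if $A\le CB$ with $C$ absolute, and $A\approx B$ if $A\lesssim B\lesssim A$. Subscripts list the parameters on which $C$ may depend.

\section{Preliminaries}\label{sec:prelim}

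\subsection{Hamming cube}

The letter $H$ stands for a finite-dimensional complex Hilbert space with norm $|\cdot|$. For $F:\Om\to H$ we write $\|F\|_p=(\E|F|^p)^{1/p}$, and we regard $\nabla F$ as a function with values in $\ell_2^n(H)$. With this convention $\nabla^k$ is the $k$-fold iterate of $\nabla$.

The Walsh functions $w_A(x)=\prod_{j\in A}x_j$ satisfy $D_jw_A=\one_{\{j\in A\}}w_A$ and $\Delta w_A=|A|w_A$. For real $\beta\ne 0$, the operator $\Delta^\beta$ multiplies $w_A$ by $|A|^\beta$ when $A\neq\varnothing$, and it vanishes on constants. Since $\Delta^\beta\Delta^{-\beta}g=g-\E g$ and $\|g-\E g\|_p\le2\|g\|_p$, we have
\begin{equation}\label{eq:operator}
C_k(p)\le\sup_{n\ge1}\ \sup_{g\neq0}\frac{\|\nabla^k\Delta^{-k/p}g\|_p}{\|g\|_p}\le2C_k(p).
\end{equation}

We will often reduce to nonnegative functions. This is possible because every scalar $g$ can be written as $g_1-g_2+ig_3-ig_4$ with $0\le g_l\le|g|$.

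\subsection{The heat semigroup}

The operators $T_t=e^{-t\Delta}$ commute with each $D_j$ and are given by
\begin{equation}\label{eq:kernel}
T_tF(x)=2^{-n}\sum_{y\in\Om}F(y)\prod_{j=1}^n(1+e^{-t}x_jy_j).
\end{equation}
In particular, they are contractions on every $L_p(\Om;H)$.

\begin{lemma}\label{lem:heat}
Let $t>0$ and $1\le p\le\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $g\ge0$, then $T_tg(x^{(j)})\le(1+2/t)\,T_tg(x)$ for all $x$ and $j$.
\item If $F:\Om\to H$, then $\|\nabla T_tF\|_p\le e^{-t}\|\nabla F\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing one sign of $x$ multiplies each product in \eqref{eq:kernel} by at most $(1+e^{-t})/(1-e^{-t})\le1+2/t$. This gives (i).

Testing on Walsh functions shows that $x_jD_jT_tF=e^{-t}T_t(x_jD_jF)$. Now (ii) follows from the contractivity of $T_t$, applied to the field $(x_jD_jF)_{j=1}^n$.
\end{proof}

\subsection{Two vector-valued inequalities}

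Put $Q_t=T_t-T_{2t}$.

\begin{lemma}\label{lem:LP}
Let $1<p\le2$, and let $t\mapsto F_t\in L_p(\Om;H)$ be continuous and integrable with respect to $dt/t$ on $(0,\infty)$. Then
\[
\Bigl\|\int_0^\infty Q_tF_t\,\frac{dt}t\Bigr\|_p
\le2\Bigl(\int_0^\infty\|F_t\|_p^p\,\frac{dt}t\Bigr)^{1/p}.
\]
\end{lemma}

\begin{proof}
Consider the linear map $G\mapsto(Q_tG)_{t>0}$ into $H$-valued functions on $\Om\times(0,\infty)$, where the second factor carries the measure $dt/t$. Its norm on $L_\infty$ is at most $2$. Its norm on $L_2$ is at most $1$, by Parseval's identity and
\[
\int_0^\infty(e^{-\lambda t}-e^{-2\lambda t})^2\,\frac{dt}t=\log\frac98,\qquad\lambda>0.
\]
By the vector-valued Riesz--Thorin theorem \cite[Chapter~5]{BL}, its norm on $L_q$ is at most $2$. Since $Q_t$ is self-adjoint, the assertion follows by duality.
\end{proof}

\begin{lemma}\label{lem:MZ}
Let $1\le p\le2$, and let $S:L_p(\Om)\to L_p(\Om;\ell_2^n)$ be linear. Then its coordinatewise extension satisfies $\|SF\|_p\lesssim\|S\|\,\|F\|_p$ for all $F:\Om\to H$.
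\end{lemma}

\begin{proof}
This is the usual Marcinkiewicz--Zygmund argument. Let $f_i$ be the coordinates of $F$ in an orthonormal basis, and let $\epsilon_i$ be independent random signs. The Khintchine inequality in Hilbert space gives
\[
\|SF\|_p^p\lesssim\E_\epsilon\Bigl\|S\sum_i\epsilon_if_i\Bigr\|_p^p
\le\|S\|^p\,\E_\epsilon\Bigl\|\sum_i\epsilon_if_i\Bigr\|_p^p
\le\|S\|^p\|F\|_p^p.\qedhere
\]
\end{proof}

\section{Gradient estimates for the heat semigroup}\label{sec:heat}

Throughout this section $1<p\le2$ and $q=p/(p-1)\ge2$. We set
\[
S_t=t^{1/p}\nabla T_t.
\]
Our goal is Proposition~\ref{prop:integrated}, which bounds $\|S_t^kg\|_p$ in $L_p(dt/t)$.

\subsection{A two-point inequality}

For $a,b>0$ and $R>1$, let
\[
\Phi(a,b)=(a-b)(a^{p-1}-b^{p-1}),\qquad
\Lambda(R)=\frac{R-1}{\log R}=\int_0^1R^s\,ds.
\]
The function $\Phi$ is symmetric and nonnegative, and $\Lambda$ is increasing.

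\begin{lemma}\label{lem:twopoint}
Let $0<b\le a$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a\le Rb$, then $b^{p-2}(a-b)^2\le q\Lambda(R)\Phi(a,b)$.
\item If $a\ge e^qb$, then $(a-b)^p\le2\Phi(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\rho=a/b>1$. Since $\rho^{p-1}-1\ge(p-1)\log\rho\ge q^{-1}\log\rho$, we have
\[
\Phi(a,b)\ge\frac{b^{p-1}(a-b)\log\rho}{q}=\frac{b^{p-2}(a-b)^2}{q\Lambda(\rho)}.
\]
This proves (i). In case (ii) we have $b^{p-1}\le e^{-p}a^{p-1}\le\frac12a^{p-1}$. Hence $\Phi(a,b)\ge\frac12(a-b)a^{p-1}\ge\frac12(a-b)^p$.
\end{proof}

\subsection{Small and large jumps}

For $0<t\le1$, define
\[
\eta(t)=1+\sqrt{\frac q{\log(e/t)}},\qquad
\omega(t)=
\begin{cases}
(\log(e/t))^{-1/2},& e^{-q}\le t\le1,\\[1mm]
q^{-1/2}(e^qt)^{1/2-1/q},&0<t<e^{-q}.
\end{cases}
\]
Note that $\eta$ is increasing and that $\sqrt q\,\omega\le\eta\le2\sqrt q$.

\begin{lemma}\label{lem:split}
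Let $g\ge0$ with $\|g\|_p=1$. There is a continuous function $\cI\ge0$ on $(0,\infty)$ such that $\int_0^\infty\cI(t)\,dt\le1$ and
\begin{equation}\label{eq:split}
\|S_tg\|_p\lesssim\sqrt q\,\omega(t)\,(t\cI(t))^{1/2}+(t\cI(t))^{1/p},\qquad0<t\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_t=T_tg$, which is strictly positive by \eqref{eq:kernel}. Since each $D_j$ is a self-adjoint projection,
\[
\cI(t):=\E[u_t^{p-1}\Delta u_t]=\frac14\sum_{j=1}^n\E\,\Phi\bigl(u_t(x),u_t(x^{(j)})\bigr)\ge0.
\]
We have $\frac d{dt}\E u_t^p=-p\,\cI(t)$, and therefore $\int_0^\infty\cI\le1$.

Fix $t$ and write $\nabla u_t=a+b$ as follows. If the larger of $u_t(x)$ and $u_t(x^{(j)})$ exceeds $e^q$ times the smaller, put $b_j(x)=D_ju_t(x)$ and $a_j(x)=0$. Otherwise put $a_j(x)=D_ju_t(x)$ and $b_j(x)=0$.

Since $p\le2$, Lemma~\ref{lem:twopoint}(ii) gives
\[
\|b\|_p^p\le\sum_{j=1}^n\E|b_j|^p\le4\cI(t).
\]
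This accounts for the second term in \eqref{eq:split}.

Whenever $a_j(x)\ne0$, the ratio of the larger value to the smaller is at most $R_t=\min\{e^q,3/t\}$, by Lemma~\ref{lem:heat}(i). Moreover, $u_t(x)^{p-2}$ is at most the smaller value raised to the power $p-2$. Hence Lemma~\ref{lem:twopoint}(i) yields $\E[u_t^{p-2}|a|^2]\le q\Lambda(R_t)\cI(t)$. By H\"older's inequality,
\[
\|a\|_p^2\le\|u_t\|_p^{2-p}\,\E[u_t^{p-2}|a|^2]\le q\Lambda(R_t)\cI(t).
\]
As $1/p-1/2=1/2-1/q$, this reads
\[
t^{1/p}\|a\|_p\le\sqrt q\;t^{1/2-1/q}\Lambda(R_t)^{1/2}\,(t\cI(t))^{1/2}.
\]
If $t\ge e^{-q}$, then $t^{-1/q}\le e$ and $\Lambda(R_t)\le3/(t\log(e/t))$. If $t<e^{-q}$, we use $\Lambda(R_t)\le e^q/q$ instead. In both cases $t^{1/2-1/q}\Lambda(R_t)^{1/2}\le e\sqrt3\,\omega(t)$, which gives \eqref{eq:split}.
\end{proof}

The order $t^{-1/p}$ of $\nabla T_t$ was found in \cite[Lemma~44]{EI}. We need the following more precise form.

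\begin{lemma}\label{lem:fixedtime}
For every $F:\Om\to H$,
\[
\|S_tF\|_p\lesssim\eta(t)\|F\|_p\quad(0<t\le1),\qquad
\|S_tF\|_p\lesssim\sqrt q\,te^{-t}\|F\|_p\quad(t\ge1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:MZ}, it suffices to treat a scalar function $g\ge0$ with $\|g\|_p=1$. Let $t\le1$. Since $\int_0^\infty\cI\le1$, there is $s\in[t/2,t]$ with $s\cI(s)\le2$. Lemma~\ref{lem:heat}(ii) and \eqref{eq:split} give
\[
\|S_tg\|_p\le2\|S_sg\|_p\lesssim\sqrt q\,\omega(s)+1\lesssim\eta(t).
\]
For $t\ge1$, Lemma~\ref{lem:heat}(ii) gives $\|S_tg\|_p\le te^{1-t}\|S_1g\|_p$, and $\|S_1g\|_p\lesssim\sqrt q$ by the first case.
\end{proof}

\subsection{Integration in time}

\begin{proposition}\label{prop:integrated}
Let $M_1=\sqrt{q\log q}$, and let $M_k=q^{k/2}$ for $k\ge2$. For every $k\ge1$ and every $g:\Om\to\mathbb C$,
\[
\Bigl(\int_0^\infty\|S_t^kg\|_p^p\,\frac{dt}t\Bigr)^{1/p}\lesssim_kM_k\|g\|_p.
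\]
\end{proposition}

\begin{proof}
We may assume that $g\ge0$ and $\|g\|_p=1$. By Lemma~\ref{lem:fixedtime}, the range $t\ge1$ contributes at most a constant depending on $k$ times $q^{k/2}$.

For $t\le1$, apply Lemma~\ref{lem:fixedtime} to the outer $k-1$ factors and Lemma~\ref{lem:split} to the innermost one. This gives
\begin{equation}\label{eq:twoterms}
\|S_t^kg\|_p\lesssim_k\sqrt q\,\eta(t)^{k-1}\omega(t)\,(t\cI(t))^{1/2}+\eta(t)^{k-1}(t\cI(t))^{1/p}.
\end{equation}
All norms in the rest of the proof are taken with respect to $dt/t$. The second term in \eqref{eq:twoterms} has $L_p(0,1)$ norm at most $(2\sqrt q)^{k-1}$.

Define $r\in(2,\infty]$ by $1/r=1/p-1/2=1/2-1/q$. The function $(t\cI(t))^{1/2}$ has $L_2$ norm at most $1$. By H\"older's inequality, the first term in \eqref{eq:twoterms} has $L_p(0,1)$ norm at most
\begin{equation}\label{eq:weight}
\sqrt q\,\|\eta^{k-1}\omega\|_{L_r(0,1)}.
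\end{equation}

On $(0,e^{-q})$ we have $\eta\le2$ and $\omega(t)=q^{-1/2}(e^qt)^{1/r}$. Hence
\[
\|\eta^{k-1}\omega\|_{L_r(0,e^{-q})}\le2^{k-1}q^{-1/2}.
\]
On $(e^{-q},1)$, put $s=\log(e/t)\in(1,q+1)$. Then $\eta\le3\sqrt{q/s}$ and $\omega=s^{-1/2}$, so $\eta^{k-1}\omega\le(3\sqrt q)^{k-1}s^{-k/2}$. Since $r\ge2$ and $s\ge1$,
\[
\|\eta^{k-1}\omega\|_{L_r(e^{-q},1)}
\le(3\sqrt q)^{k-1}\max\Bigl\{1,\int_1^{q+1}\frac{ds}{s^k}\Bigr\}^{1/2}.
\]
The integral equals $\log(q+1)$ when $k=1$, and it is at most $1$ when $k\ge2$. Thus \eqref{eq:weight} is $\lesssim_kM_k$.
\end{proof}

\section{Proof of Theorems~\ref{thm:first} and~\ref{thm:higher}}\label{sec:main}

\subsection{Upper bounds}

Let $\beta=k/p\in[k/2,k]$. For $\lambda>0$,
\[
\int_0^\infty t^\beta e^{-k\lambda t}(e^{-\lambda t}-e^{-2\lambda t})\,\frac{dt}t=c\,\lambda^{-\beta},
\]
where $c=\Gamma(\beta)\bigl((k+1)^{-\beta}-(k+2)^{-\beta}\bigr)\gtrsim_k1$. Since $S_t^k=t^\beta\nabla^kT_{kt}$, testing on Walsh functions gives
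\[
c\,\nabla^k\Delta^{-k/p}g=\int_0^\infty Q_tS_t^kg\,\frac{dt}t.
\]
The function $t\mapsto S_t^kg$ is $O(t^\beta)$ at zero and decays exponentially at infinity, so Lemma~\ref{lem:LP} applies. Together with Proposition~\ref{prop:integrated} and \eqref{eq:operator}, it yields
\begin{equation}\label{eq:upper}
C_k(p)\lesssim_kM_k.
\end{equation}

\subsection{Lower bounds}\label{sec:lower}

The lower bound in Theorem~\ref{thm:higher} is part of \eqref{eq:gap}. We include a short proof.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $n\ge k$, $g=\prod_{j=1}^n(1+x_j)=\sum_Aw_A$ and $f=\Delta^{-k/p}g$. Then $\|g\|_p=2^{n/q}$. If $j_1,\ldots,j_k$ are distinct, then
\[
\E[x_{j_1}\cdots x_{j_k}D_{j_1}\cdots D_{j_k}f]=k^{-k/p}.
\]
There are at least $(n-k+1)^k$ such tuples, so Minkowski's inequality gives
\begin{equation}\label{eq:point}
\|\nabla^kf\|_1\ge k^{-k}(n-k+1)^{k/2}.
\end{equation}
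Taking $n=k+\lfloor q\rfloor$, we obtain $C_k(p)\gtrsim_kq^{k/2}$. The reverse inequality is \eqref{eq:upper}.
\end{proof}

The bound \eqref{eq:point} also holds for $k=p=1$, where it reads $\|\nabla\Delta^{-1}g\|_1\ge\sqrt n\,\|g\|_1$. Hence weak $L_1$ cannot be replaced by $L_1$ in Theorem~\ref{thm:weak}.

To gain the logarithm, we need a function for which many time scales contribute on disjoint sets.

\begin{proposition}\label{prop:codes}
Let $K,m_1,\ldots,m_K$ be positive integers, and let $N=\sum_{l=1}^Kl(m_l+1)$. There are $n\ge1$ and $g:\Om\to[0,\infty)$ such that, for every $1<p\le2$,
\[
\|g\|_p=2^{N/q},\qquad
\|\nabla\Delta^{-1/p}g\|_1\gtrsim\sum_{l=1}^K\sqrt{m_l}.
\]
\end{proposition}

\begin{proof}
For each pair $\alpha=(l,i)$ with $1\le l\le K$ and $0\le i\le m_l$, take a separate block of $2^l$ coordinates $x_{\alpha,v}$, indexed by $v\in\mathbb F_2^l$. Let $n$ be the total number of coordinates. Define
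\[
z_\alpha(x)=\sum_{v:\,x_{\alpha,v}=-1}v\in\mathbb F_2^l,\qquad
h_\alpha=2^l\,\one_{\{z_\alpha=0\}},\qquad
g=\prod_\alpha h_\alpha.
\]
Apart from the free coordinate $v=0$, the set $\{z_\alpha=0\}$ is a Hamming code. The variables $z_\alpha$ are independent and uniformly distributed. Hence $\E h_\alpha=1$ and $\|g\|_p=2^{N/q}$.

Reversing the sign of $x_{\alpha,v}$ adds $v$ to $z_\alpha$. Summing over $v$ gives $\Delta h_\alpha=\lambda_l(h_\alpha-1)$, where $\lambda_l=2^{l-1}$. Since the blocks are disjoint,
\[
T_tg=\prod_\alpha\rho_\alpha(t),\qquad
\rho_\alpha(t)=1-e^{-\lambda_lt}+e^{-\lambda_lt}h_\alpha.
\]
Each $\rho_\alpha(t)$ is a nonnegative function of $z_\alpha$ with mean $1$.

Let $f=\Delta^{-1/p}g$, so that
\[
D_jf=\frac1{\Gamma(1/p)}\int_0^\infty t^{-1/q}D_jT_tg\,dt.
\]
Suppose that $z_\alpha(x)\neq0$, and let $j$ be the coordinate $(\alpha,z_\alpha(x))$. Then $z_\alpha(x^{(j)})=0$, and so $-D_j\rho_\alpha(t)(x)=\lambda_le^{-\lambda_lt}$. It follows that $-D_jf(x)=F_\alpha(x)$, where
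\[
F_\alpha=\frac1{\Gamma(1/p)}\int_0^\infty t^{-1/q}\lambda_le^{-\lambda_lt}\prod_{\alpha'\ne\alpha}\rho_{\alpha'}(t)\,dt\ge0.
\]
Different blocks give different coordinates $j$. By the Cauchy--Schwarz inequality, for every $l$,
\begin{equation}\label{eq:pointwise}
|\nabla f|\ge\frac1{\sqrt{m_l}}\sum_{i=1}^{m_l}\one_{\{z_{l,i}\ne0\}}F_{l,i}.
\end{equation}

The blocks with $i=0$ serve to separate the scales. The events
\[
A_l=\{z_{l,0}=0\}\cap\bigcap_{l<l'\le K}\{z_{l',0}\ne0\},\qquad1\le l\le K,
\]
are pairwise disjoint. For $1\le i\le m_l$, independence gives
\[
\E\bigl[\one_{A_l}\one_{\{z_{l,i}\ne0\}}F_{l,i}\bigr]
=\frac{1-2^{-l}}{\Gamma(1/p)}\int_0^\infty t^{-1/q}\lambda_le^{-\lambda_lt}\pi_l(t)\,dt,
\]
where
\begin{align*}
\pi_l(t)&=\E\bigl[\one_{\{z_{l,0}=0\}}\rho_{l,0}(t)\bigr]\prod_{l'>l}\E\bigl[\one_{\{z_{l',0}\ne0\}}\rho_{l',0}(t)\bigr]\\
&\ge e^{-\lambda_lt}\prod_{l'>l}(1-2^{-l'})(1-e^{-\lambda_{l'}t}).
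\end{align*}
For $1/\lambda_l\le t\le2/\lambda_l$ we have $t^{-1/q}\ge2^{-1/2}$ and
\[
\pi_l(t)\ge e^{-2}\prod_{d=1}^\infty(1-2^{-d})(1-e^{-2^d})>0.
\]
Since $\Gamma(1/p)\le\sqrt\pi$, we conclude that $\E[\one_{A_l}\one_{\{z_{l,i}\ne0\}}F_{l,i}]\gtrsim1$. By \eqref{eq:pointwise}, $\E[\one_{A_l}|\nabla f|]\gtrsim\sqrt{m_l}$. Summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The upper bound is \eqref{eq:upper}. For the lower bound, write $L_K=\sum_{l=1}^K1/l$, and let $K\ge1$ be the largest integer with $K^2L_K\le q$. By maximality,
\[
q<(K+1)^2L_{K+1}\le8K^2L_K\le8K^3.
\]
Thus $K^2L_K\approx q$ and $L_K\gtrsim\log q$.

Apply Proposition~\ref{prop:codes} with $m_l=\lceil K^2/l^2\rceil$. Then $m_l+1\le3K^2/l^2$, so $N\le3K^2L_K\le3q$ and $\|g\|_p\le8$. On the other hand,
\[
\|\nabla\Delta^{-1/p}g\|_p\gtrsim\sum_{l=1}^K\frac Kl=\sqrt{K^2L_K}\,\sqrt{L_K}\gtrsim\sqrt{q\log q}.
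\]
The theorem now follows from \eqref{eq:operator}.
\end{proof}

\section{Proof of Theorems~\ref{thm:weak} and~\ref{thm:graph}}\label{sec:graph}

We now work on a finite graph, with $\Delta$ and $|\nabla f|$ given by \eqref{eq:graph} and with $T_t=e^{-t\Delta}$. We write $\langle f,h\rangle=\E[f\bar h]$, so that $\|\nabla f\|_2^2=\langle\Delta f,f\rangle$. Positive powers of $\Delta$ are defined by the spectral theorem. For $0<\theta<1$,
\begin{equation}\label{eq:fractional}
\Delta^\theta=\frac\theta{\Gamma(1-\theta)}\int_0^\infty(I-T_t)\,\frac{dt}{t^{1+\theta}}.
\end{equation}
Hence $\Delta^\theta\phi(x)=\sum_{y\ne x}k_\theta(x,y)(\phi(x)-\phi(y))$ for a symmetric kernel $k_\theta\ge0$. This has three consequences for real functions.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} The operators $e^{-s\Delta^\theta}$ preserve positivity and contract every $L_p$.
\item\label{M2} If $\psi\ge\phi$ and $\psi(x)=\phi(x)$, then $\Delta^\theta\psi(x)\le\Delta^\theta\phi(x)$.
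\item\label{M3} If $\chi$ is nondecreasing, then $\langle f,\Delta^\theta\chi(f)\rangle\ge0$.
\end{enumerate}

\subsection{Truncations}

\begin{lemma}\label{lem:GN}
For $2\le q<\infty$ and every function $\phi$,
\[
\|\Delta^{1/q}\phi\|_q\lesssim\|\phi\|_\infty^{1-2/q}\|\nabla\phi\|_2^{2/q}.
\]
\end{lemma}

\begin{proof}
The case $q=2$ is an identity, so let $\theta=2/q<1$. Put $B=\Delta^{1/2}$, $P_s=e^{-sB}$ and
\[
\mu=\sup_{s>0}\Bigl|\frac1s\int_0^sP_vB\phi\,dv\Bigr|.
\]
The Hopf--Dunford--Schwartz maximal theorem \cite[Section~VIII.7]{DS} states that this maximal operator is bounded on $L_2$, with an absolute constant, for every semigroup that contracts $L_1$ and $L_\infty$. Thus $\|\mu\|_2\lesssim\|B\phi\|_2=\|\nabla\phi\|_2$.

Pointwise, $|\phi-P_s\phi|\le\min\{2\|\phi\|_\infty,s\mu\}$. Formula \eqref{eq:fractional}, with $B$ in place of $\Delta$, gives
\[
|B^\theta\phi|\le\frac\theta{\Gamma(1-\theta)}\int_0^\infty\min\{2\|\phi\|_\infty,s\mu\}\,\frac{ds}{s^{1+\theta}}
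=\frac{(2\|\phi\|_\infty)^{1-\theta}\mu^\theta}{\Gamma(2-\theta)}.
\]
Since $\Gamma(2-\theta)\gtrsim1$, it remains to take the $L_q$ norm.
\end{proof}

For real $f$ and $\lambda>0$, let $f_\lambda=\max\{-\lambda,\min\{f,\lambda\}\}$.

\begin{lemma}\label{lem:truncation}
We have $\|\nabla f_\lambda\|_2^2\le\langle\Delta f,f_\lambda\rangle$ and
\begin{equation}\label{eq:level}
\Prob(|\nabla f|>\lambda)\le\Prob(|f|>\lambda)+\lambda^{-2}\|\nabla f_{4\lambda}\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds edge by edge, because truncation is nondecreasing and $1$-Lipschitz.

Suppose that $|f(x)|\le\lambda$ and $|\nabla f|(x)>\lambda$. If $|f(y)|\le4\lambda$ for all $y\sim x$, then $|\nabla f_{4\lambda}|(x)=|\nabla f|(x)$. Otherwise $|f_{4\lambda}(x)-f_{4\lambda}(y)|\ge3\lambda$ for some $y\sim x$. In either case $|\nabla f_{4\lambda}|(x)>\lambda$, and \eqref{eq:level} follows from Chebyshev's inequality.
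\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We may assume that $f$ is real and has median $0$. For $1<p\le2$, the last two lemmas give
\[
\|\nabla f_\lambda\|_2^2\le\langle\Delta^{1/p}f,\Delta^{1/q}f_\lambda\rangle
\lesssim\|\Delta^{1/p}f\|_p\,\lambda^{1-2/q}\|\nabla f_\lambda\|_2^{2/q}.
\]
Therefore
\begin{equation}\label{eq:energy}
\|\nabla f_\lambda\|_2^2\lesssim\lambda^{2-p}\|\Delta^{1/p}f\|_p^p.
\end{equation}
For $p=1$, \eqref{eq:energy} follows directly from $\langle\Delta f,f_\lambda\rangle\le\lambda\|\Delta f\|_1$.

The function $f_{4\lambda}$ also has median $0$, so $|\E f_{4\lambda}|^2\le\operatorname{Var}f_{4\lambda}$. Since the cube has spectral gap $1$,
\[
\lambda^2\,\Prob(|f|>\lambda)\le\|f_{4\lambda}\|_2^2\le2\operatorname{Var}f_{4\lambda}\le2\|\nabla f_{4\lambda}\|_2^2.
\]
Inserting this and \eqref{eq:energy} into \eqref{eq:level} gives $\Prob(|\nabla f|>\lambda)\lesssim\lambda^{-p}\|\Delta^{1/p}f\|_p^p$.
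\end{proof}

\subsection{High and low frequencies}

Theorem~\ref{thm:graph} is a combination of the next two propositions.

\begin{proposition}\label{prop:high}
For $1<p<2$, on every finite graph,
\[
\|\nabla f\|_p\lesssim_p\|f\|_p+\|\Delta^{1/p}f\|_p.
\]
\end{proposition}

\begin{proof}
By \ref{M1}, the resolvent $(I+\Delta^{1/p})^{-1}$ preserves positivity and contracts $L_p$. It therefore suffices to prove $\|\nabla f\|_p\lesssim_p\|g\|_p$ when $g\ge0$ and $f=(I+\Delta^{1/p})^{-1}g$. In this case $f\ge0$ and $\|f\|_p\le\|g\|_p$.

For $i\in\mathbb Z$, put
\[
\psi_i=\min\{f,2^i\},\qquad
\xi_i=2^{i(p-2)}\Delta^{1/q}\psi_i,\qquad
J=\sum_{i\in\mathbb Z}2^{i(p-2)}\|\nabla\psi_i\|_2^2.
\]
As the graph is finite and $1<p<2$, both $J$ and $\sum_i\xi_i$ converge absolutely. Multiplying \eqref{eq:level} by $\lambda^p$ and summing over $\lambda=2^i$ gives
\begin{equation}\label{eq:J}
\|\nabla f\|_p^p\lesssim\|f\|_p^p+J.
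\end{equation}
By Lemma~\ref{lem:truncation} and \ref{M3},
\[
\|\nabla\psi_i\|_2^2\le\langle\Delta f,\psi_i\rangle
=\langle g-f,\Delta^{1/q}\psi_i\rangle\le\langle g,\Delta^{1/q}\psi_i\rangle.
\]
Hence $J\le\langle g,\sum_i\xi_i\rangle$.

We claim that $\sum_i\xi_i(x)\lesssim_p\sup_i|\xi_i(x)|$ for every $x$. If $f(x)=0$, then every $\xi_i(x)$ is nonpositive. Otherwise choose $l$ with $2^l\le f(x)<2^{l+1}$. For $i\le l$ we have $2^{-i}\psi_i\ge2^{-l}\psi_l$, with equality at $x$. For $i\ge l+1$ we have $\psi_i\ge\psi_{l+1}$, again with equality at $x$. Thus \ref{M2} gives
\[
\xi_i(x)\le
\begin{cases}
2^{-(l-i)(p-1)}\xi_l(x),&i\le l,\\
2^{-(i-l-1)(2-p)}\xi_{l+1}(x),&i\ge l+1.
\end{cases}
\]
Summing the two geometric series proves the claim.

Since $g\ge0$, the claim and Lemma~\ref{lem:GN} imply
\[
J\lesssim_p\|g\|_p\Bigl(\sum_i\|\xi_i\|_q^q\Bigr)^{1/q}
\lesssim\|g\|_p\Bigl(\sum_i2^{iq(p-2)+i(q-2)}\|\nabla\psi_i\|_2^2\Bigr)^{1/q}.
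\]
Now $q(p-2)+q-2=p-2$, so the last sum equals $J$. Hence $J\lesssim_p\|g\|_p^p$, and \eqref{eq:J} completes the proof.
\end{proof}

\begin{proposition}\label{prop:low}
For $1<p<2$, on every finite graph,
\[
\|\nabla f\|_p\lesssim_p\|\Delta^{1/2}f\|_p+\|\Delta f\|_p.
\]
\end{proposition}

\begin{proof}
We use the obstacle decomposition of \cite{OSS,CJLL} for the operator $A=\kappa I+\Delta^{1/2}+\Delta$, where $\kappa>0$. By the spectral theorem, $\|\nabla A^{-1}g\|_2\le\|g\|_2$.

Given $g\ge0$ and $\lambda>0$, let $u$ minimize the coercive functional $\frac12\langle Au,u\rangle-\langle g-\lambda,u\rangle$ over all $u\ge0$. Put $m=g-Au$. The first-order conditions say that $m\le\lambda$, with equality on $\{u>0\}$. If $u(x)=0$, then $\Delta^{1/2}u(x)\le0$, and therefore
\[
|\nabla u|(x)\le\frac12\sum_{y\sim x}u(y)=-\Delta u(x)\le-Au(x)=m(x)-g(x).
\]
It follows that $0\le m\le\lambda$ everywhere and that $|\nabla u|\le\lambda$ on $\{u=0\}$. Also $\E m=\E g-\kappa\E u\le\|g\|_1$.

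Since $A^{-1}g=u+A^{-1}m$, we obtain
\[
\Prob(|\nabla A^{-1}g|>2\lambda)\le\Prob(u>0)+\frac{\|m\|_2^2}{\lambda^2}
\le\frac{2\E m}\lambda\le\frac{2\|g\|_1}\lambda.
\]
Thus $g\mapsto|\nabla A^{-1}g|$ is of weak type $(1,1)$ with an absolute constant. The Marcinkiewicz interpolation theorem gives $\|\nabla f\|_p\lesssim_p\|Af\|_p$, uniformly in $\kappa$. Now let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $R=(I+\Delta)^{-1}$ and write $f=Rf+\Delta Rf$. The norms of $R$ and $\Delta R$ on $L_p$ are at most $1$ and $2$, respectively. Formula \eqref{eq:fractional} and the bound $\|\phi-T_t\phi\|_p\le\min\{2\|\phi\|_p,t\|\Delta\phi\|_p\}$ give $\|\Delta^{1/2}\phi\|_p\lesssim\|\phi\|_p+\|\Delta\phi\|_p$. Hence $\Delta^{1/2}R$ is bounded on $L_p$ by an absolute constant, and $\|\Delta Rf\|_p\lesssim\|\Delta^{1/2}f\|_p$.

Apply Proposition~\ref{prop:low} to $Rf$ and Proposition~\ref{prop:high} to $\Delta Rf$. This gives
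\begin{align*}
\|\nabla f\|_p&\lesssim_p\|R\Delta^{1/2}f\|_p+\|\Delta Rf\|_p+\|\Delta R\Delta^{1/p}f\|_p\\
&\lesssim\|\Delta^{1/2}f\|_p+\|\Delta^{1/p}f\|_p.
\end{align*}

Suppose now that the graph is connected and has spectral gap at least $\gamma$. The operator $T_t(I-\E)$ has norm at most $2$ on $L_1$ and at most $e^{-\gamma t}$ on $L_2$. By interpolation, its norm on $L_p$ is at most $2e^{-2\gamma t/q}$. With $\sigma=1/p-1/2>0$, we conclude that
\[
\|\Delta^{1/2}f\|_p=\Bigl\|\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}T_t\Delta^{1/p}f\,dt\Bigr\|_p
\le2\Bigl(\frac q{2\gamma}\Bigr)^{\sigma}\|\Delta^{1/p}f\|_p.
\]
This proves the second assertion.
\end{proof}

\end{document}
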